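\documentclass[twoside,12pt]{article}

\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem*{defin}{Definition}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\gotm}{\mathfrak{m}}
\DeclareMathOperator{\Sing}{Sing}

\title{Legendrian hyperplane sections from one polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Buczy\'nski's theorem on Legendrian embeddings of hyperplane sections, with arbitrary singularities allowed. It rests on one algebraic dependence, between $y-x$ and $\omega(x,y)$ for $x,y$ in the affine cone. For a smooth variety, such dependences determine exactly which hyperplanes can be used.
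\end{abstract}

\section{Introduction and statement of results}

Throughout, $V$ is a complex vector space of dimension $2n+2\ge 4$ with a symplectic form $\omega$, and $\hat X\subset V$ is the affine cone over a closed subvariety $X\subset\P(V)$.

\begin{defin}
We call $X$ \emph{Legendrian} if $T_x\hat X$ is Lagrangian, that is, equal to its $\omega$-orthogonal complement, whenever $x$ is a smooth point of $\hat X$. In that case $\dim\hat X=n+1$.
\end{defin}

The early non-homogeneous smooth examples were the curves of Bryant \cite{bryant} and the surfaces of Landsberg and Manivel \cite{LM}. Buczy\'nski obtained examples in all dimensions from the following theorem, which is the subject of this note. The empty set is given dimension $-\infty$.

\begin{theo}[\cite{buc08}]\label{theorem_main}
Let $X\subset\P(V)$ be irreducible and Legendrian, put $k=\dim\Sing X$, and let $H$ be a general hyperplane. Then a linear projection maps $X\cap H$ bijectively onto a Legendrian subvariety $\widetilde X_H\subset\P^{2n-1}$ with $\dim\Sing\widetilde X_H\le k-1$. It identifies the smooth locus of $X\cap H$ with an open subset of $\widetilde X_H$.

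In particular, if $\Sing X$ is finite or empty, then $X\cap H$ is smooth, and a subsystem of $|\ccO(1)|$ embeds it as a Legendrian subvariety.
\end{theo}

The projection is recalled in section \ref{section_construction}, and the whole proof is in section \ref{section_proof}. It uses one auxiliary object.

\begin{defin}
A \emph{chord relation} of $X$ is a polynomial $P(v,s)$ on $V\times\C$ such that
\begin{equation}\label{relation}
P\bigl(y-x,\ \omega(x,y)\bigr)=0\qquad\text{for all }x,y\in\hat X.
\end{equation}
\end{defin}

Non-zero chord relations exist because $2n+3$ functions on a variety of dimension $2n+2$ are algebraically dependent. If $H$ is the hyperplane orthogonal to a vector $h$, the single condition $P(h,0)\ne0$ makes the projection well defined and injective. Along the smooth locus of $X$, the same condition makes $H$ transverse and the projection immersive.

The earlier proof \cite[\S2]{buc08}, also presented in \cite[\S I.1]{buc09}, shows that the centre of projection avoids the secant variety of $X\cap H$. Both move with $H$, so that proof forms two incidence varieties, as closures in $X\times X\times\P(V)$, and compares their dimensions. It must then relate the smaller one to the secant varieties of the individual sections. It also relies on a lemma about projections from outside a secant variety, on Bertini's theorem for the singularities of $X\cap H$, and on generic smoothness for the Legendrian property. Here the general position argument consists of two substitutions into \eqref{relation}. No secant or incidence variety is constructed, and the smoothness of the section is obtained along the way. The tools are elementary dimension theory, Taylor's formula and Nakayama's lemma.

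The construction of $\widetilde X_H$ is Buczy\'nski's. So is the observation that the theorem depends on the equality $2\dim\hat X=\dim V$ and, for non-linear $X$, on the non-vanishing of $\omega$ on $\hat X\times\hat X$. The linear algebra of symplectic reduction is classical \cite{weinstein}, and the equivalence between $H$ being tangent and $h$ lying in a tangent space is used in \cite[\S3]{LM}. The map $(x,y)\mapsto(y-x,\omega(x,y))$ is, up to signs and constants, a conical case of the centre-chord construction of \cite{CDR}. The closest precedent for our lemma is due to Ye \cite[\S1.3(6) and \S5]{ye}. To bound the degree of the dual of a smooth non-linear $X$, he takes the norm of $\omega(x,y)^2$ over the secants through a point, and shows that it vanishes on the tangent variety. Our $P(v,0)$ is a substitute for that norm which requires neither that $X$ be smooth nor that its secants fill $\P(V)$.

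For smooth varieties the method misses no hyperplane. This complement is proved in section \ref{section_good} and is not needed for theorem \ref{theorem_main}.

\section{Hyperplane reduction}

\subsection{Construction}\label{section_construction}

Every hyperplane of $V$ has the form
$$
H=h^{\perp}=\{v\in V \mid \omega(v,h)=0\}
$$
for a non-zero vector $h$, unique up to scale. We also write $H$ for the corresponding hyperplane of $\P(V)$. The kernel of $\omega|_H$ is $\C h$, so $\omega$ induces a symplectic form on the $2n$-dimensional space $V':=H/\C h$. Let
$$
\rho\colon H\to V',\qquad \pi\colon\P(H)\setminus\{[h]\}\to\P(V')
$$
be the quotient map and its projectivisation. Thus $\pi$ is given by the linear forms vanishing at $h$, and these form the subsystem in theorem \ref{theorem_main}.

Let $Y:=X\cap H$ be the scheme-theoretic intersection.\footnote{The statement of theorem \ref{theorem_main} is the same if one prefers the reduced structure, since a general hyperplane section of a reduced complex projective scheme is reduced \cite[thm 6.3]{jouanolou}. This fact serves only to compare the two conventions.} When $[h]\notin X$, we set $\widetilde X_H:=\pi(Y)$, with its reduced structure.

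\subsection{Proof of embedding}\label{section_proof}

\begin{lem}\label{lemma_relation}
Let $X\subset\P(V)$ be irreducible and Legendrian.
\begin{itemize}
\item[(a)] There is a chord relation $P$ for which $P(v,0)$ is not the zero polynomial.
\item[(b)] Every chord relation satisfies $P(v,0)=0$ for all vectors $v$ tangent to $\hat X$ at smooth points.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $\omega$ vanishes on $\hat X\times\hat X$, take $P=\omega(x_0,v)$ with $0\neq x_0\in\hat X$. Otherwise $\omega(x,y)$ is a non-zero element of $\C[\hat X\times\hat X]$, a domain of transcendence degree $2n+2$. This element and the $2n+2$ coordinates of $y-x$ are algebraically dependent, which gives a non-zero chord relation. Since we are in a domain, it remains a chord relation after we cancel the highest power of $s$ dividing it.

(b) Write $v=\gamma'(0)$ for a holomorphic arc $\gamma$ in the smooth locus of $\hat X$. As $\hat X$ is a cone, both $\gamma(t)$ and $\gamma'(t)$ lie in $T_{\gamma(t)}\hat X$. Hence $\omega(\gamma,\gamma')=0$, and differentiation gives $\omega(\gamma,\gamma'')=0$. By Taylor's formula, $\omega(\gamma(0),\gamma(t))=O(t^3)$. Substitute $x=\gamma(0)/t$ and $y=\gamma(t)/t$ into \eqref{relation}:
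$$
P\left(\frac{\gamma(t)-\gamma(0)}{t},\ \frac{\omega(\gamma(0),\gamma(t))}{t^2}\right)=0.
$$
Letting $t\to0$ we get $P(v,0)=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem_main}]
Fix $P$ as in part (a) of the lemma. Choose $h$ so that $P(h,0)\neq0$ and $H=h^\perp$ contains no component of $\Sing X$. Such hyperplanes form a dense open set. Put $U:=Y\setminus\Sing X$.

\smallskip
\emph{Points.} Suppose that $x,y\in\hat X\cap H$ and $y-x=ch$ with $c\ne0$. Then $\omega(x,y)=c\,\omega(x,h)=0$, and substituting $x/c$ and $y/c$ into \eqref{relation} gives $P(h,0)=0$, a contradiction. So $\rho$ is injective on the cone $\hat X\cap H$, which contains $0$. Therefore $[h]\notin X$ and $\pi$ is injective on $Y$.

\smallskip
\emph{Tangent spaces.} Let $[x]\in U$ and $T:=T_x\hat X$. By part (b) of the lemma, $h\notin T$. Since $T=T^\perp$, this also says that $T\not\subset H$. Thus $Y$ is smooth at $[x]$, with affine tangent space $T\cap H$ of dimension $n$, and $\rho$ is injective on this space. So $\pi|_Y$ is an immersion at $[x]$. The subspace $\rho(T\cap H)\subset V'$ is isotropic of dimension $n$, hence Lagrangian.

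\smallskip
\emph{Conclusion.} The rest is the usual check that an injective immersion is an embedding (compare \cite[lem.~II.7.4]{hartshorne}). The morphism $\pi|_Y$ is projective and injective, so it is finite and is a homeomorphism onto $\widetilde X_H$. For $p\in U$, the ring $B=\ccO_{Y,p}$ is therefore a finite module over $A=\ccO_{\P(V'),\pi(p)}$. By the immersion property, $\gotm_A$ spans $\gotm_B/\gotm_B^2$. Nakayama's lemma gives first $\gotm_AB=\gotm_B$ and then, as $B/\gotm_AB=\C$, the surjectivity of $A\to B$. Hence $\pi$ maps $U$ isomorphically onto the open subset $\pi(U)$ of $\widetilde X_H$.

By the choice of $H$ we have $\dim(Y\setminus U)\le k-1$, so $\dim\Sing\widetilde X_H\le k-1$. Every component of $Y$ has dimension at least $n-1>k-1$, so $U$ is dense in $Y$. The affine tangent spaces of $\widetilde X_H$ are Lagrangian along the dense subset $\pi(U)$, and by continuity at all smooth points. Thus $\widetilde X_H$ is Legendrian. Finally, $U$ is the whole smooth locus of $Y$, because at $p\in Y\cap\Sing X$ we have $\dim T_pY\ge\dim T_pX-1\ge n>\dim Y$. If $k\le0$, then $U=Y$, which is the last assertion of the theorem.
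\end{proof}

\section{Recognising good hyperplanes}\label{section_good}

When $X$ is smooth, the sufficient condition used above is also necessary.

\begin{theo}\label{theorem_good}
Let $X\subset\P(V)$ be smooth, irreducible and Legendrian, let $0\ne h\in V$ and $H=h^\perp$. The following are equivalent:
\begin{itemize}
\item[(i)] $P(h,0)\neq0$ for some chord relation $P$;
\item[(ii)] $H$ is transverse to $X$, the point $[h]$ is not on $X$, and $\pi$ embeds $X\cap H$ as a Legendrian subvariety of $\P(V')$.
\end{itemize}
\end{theo}

\begin{proof}
Section \ref{section_proof} shows that (i) implies (ii).

Assume that (i) fails. Then $(h,0)$ is in the Zariski closure of the image of $\hat X\times\hat X$ under $(x,y)\mapsto(y-x,\omega(x,y))$. This image is constructible, so its Zariski and Euclidean closures agree. Hence there are $x_i,y_i\in\hat X$ with
$$
y_i-x_i\to h,\qquad \omega(x_i,y_i)\to0.
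$$
Fix a norm on $V$. After passing to a subsequence, either $x_i$ converges or $r_i:=\|x_i\|\to\infty$.

In the first case $h=y-x$ with $x,y\in\hat X$ and $\omega(x,y)=0$, so $x,y\in H$. If $x$ and $y$ are linearly dependent, then $[h]\in X$. If not, then $[x]$ and $[y]$ are distinct points of $X\cap H$ with the same image under $\pi$. Either way (ii) fails.

In the second case we may assume that $x_i/r_i$ and $y_i/r_i$ tend to the same unit vector $x\in\hat X$. For every polynomial $f$ vanishing on $\hat X$,
$$
0=r_i\bigl(f(y_i/r_i)-f(x_i/r_i)\bigr)
=\int_0^1 df_{((1-t)x_i+ty_i)/r_i}(y_i-x_i)\,dt\ \longrightarrow\ df_x(h).
$$
So $h\in T_x\hat X$. Since $X$ is smooth, this space is Lagrangian, and therefore it is contained in $H$. Thus $H$ is tangent to $X$ at $[x]$, and again (ii) fails.
\end{proof}

In the simplest homogeneous cases, chord relations are classical discriminant identities.

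\begin{ex}
The twisted cubic is Legendrian for the form $\omega(v,w)=v_0w_3-3v_1w_2+3v_2w_1-v_3w_0$. Put
$$
\Delta(v)=(v_0v_3-v_1v_2)^2-4(v_0v_2-v_1^2)(v_1v_3-v_2^2).
$$
For $x=a(1,t,t^2,t^3)$ and $y=b(1,u,u^2,u^3)$ we find $\omega(x,y)=ab(u-t)^3$ and $\Delta(y-x)=a^2b^2(u-t)^6$. So $\Delta(v)-s^2$ is a chord relation. No two distinct points of this curve span an isotropic line, so its tangent lines are not limits of isotropic secants. This is why the proof of lemma \ref{lemma_relation}(b) uses \eqref{relation} also for pairs with $\omega(x,y)\neq0$.
\end{ex}

\begin{ex}
Let $n\ge2$, let $V=\C^{n+1}\oplus\C^{n+1}$ and $\omega(v,w)=v_1\cdot w_2-v_2\cdot w_1$, where the dot is the standard symmetric bilinear form. The vectors $(au,bu)$ with $a,b\in\C$ and $u\cdot u=0$ form the cone over the Legendrian variety $\P^1\times Q^{n-1}$. Put
$$
\Delta(v)=(v_1\cdot v_2)^2-(v_1\cdot v_1)(v_2\cdot v_2).
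$$
For two points $x=(au,bu)$ and $y=(cz,dz)$ of the cone, both $\Delta(y-x)$ and $\omega(x,y)^2$ equal $(ad-bc)^2(u\cdot z)^2$. So $\Delta(v)-s^2$ is a chord relation, and every $h$ with $\Delta(h)\ne0$ gives a smooth hyperplane section with a Legendrian embedding into $\P^{2n-1}$.
\end{ex}

\begin{thebibliography}{CDR15}

\bibitem[Bry82]{bryant}
Robert~L. Bryant.
\newblock Conformal and minimal immersions of compact surfaces into the $4$-sphere.
\newblock {\em J. Differential Geom.}, 17(3):455--473, 1982.

\bibitem[Buc08]{buc08}
Jaros{\l}aw Buczy\'nski.
\newblock Hyperplane sections of Legendrian subvarieties.
\newblock {\em Math. Res. Lett.}, 15(4):623--629, 2008. arXiv:math/0701590.

\bibitem[Buc09]{buc09}
Jaros{\l}aw Buczy\'nski.
\newblock Algebraic Legendrian varieties.
\newblock {\em Dissertationes Math.}, 467, 2009. arXiv:0805.3848.

\bibitem[CDR15]{CDR}
Marcos Craizer, Wojciech Domitrz and Pedro de~M. Rios.
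\newblock Even dimensional improper affine spheres.
\newblock {\em J. Math. Anal. Appl.}, 421, 2015. arXiv:1212.4722.

\bibitem[Har77]{hartshorne}
Robin Hartshorne.
\newblock {\em Algebraic geometry}.
\newblock Graduate Texts in Mathematics 52. Springer-Verlag, New York, 1977.

\bibitem[Jou83]{jouanolou}
Jean-Pierre Jouanolou.
\newblock {\em Th\'eor\`emes de Bertini et applications}.
\newblock Progress in Mathematics 42. Birkh\"auser, Boston, 1983.

\bibitem[LM07]{LM}
Joseph~M. Landsberg and Laurent Manivel.
\newblock Legendrian varieties.
\newblock {\em Asian J. Math.}, 11(3), 2007. arXiv:math/0407279.

\bibitem[Wei77]{weinstein}
Alan Weinstein.
\newblock {\em Lectures on symplectic manifolds}.
\newblock CBMS Regional Conference Series in Mathematics 29. American Mathematical Society, Providence, 1977.

\bibitem[Ye26]{ye}
Yun-Gang Ye.
\newblock Legendrian varieties of codegree four, the curvature quartic and Freudenthal triple systems.
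\newblock arXiv:2612.13558, 2026.

\end{thebibliography}

\end{document}
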